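\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of Weyl's Law for foliations]{A Short Proof of Weyl's Law for Singular Riemannian Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Weyl Law of Lin, Mendes and Radeschi for closed singular Riemannian foliations with basic mean curvature. The uniform estimate on leaves that it requires is obtained from one change of variables along the shortest geodesics leaving a leaf, with no slice theorem and no induction. A brief additional argument removes the hypothesis on the mean curvature.
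\end{abstract}

\maketitle

\section{Introduction}

On a compact Riemannian manifold, Weyl's Law recovers the dimension and the volume from the growth of the eigenvalues of the Laplacian $\Delta$. If a compact group acts by isometries and only invariant eigenfunctions are counted, one recovers instead the dimension and the volume of the orbit space. This is a theorem of Br\"uning--Heintze \cite{BH79} and Donnelly \cite{Don78}.

The orbits of a connected group are one example of a \emph{singular Riemannian foliation} $(M,\F)$. In this wider setting, invariant functions are replaced by \emph{basic} functions, those constant on each leaf. When the leaves are closed and their mean curvature is basic, $\Delta$ preserves the basic functions. Its eigenvalues $0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$ on them form the \emph{basic spectrum}. Our purpose is to give a short proof of the following theorem of Lin, Mendes and Radeschi \cite{LMR25}.

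\begin{mainthm}\label{MT:Weyl}
Let $\F$ be a singular Riemannian foliation with closed leaves and basic mean curvature on a compact Riemannian manifold $M$. Let $m$ be the dimension of the leaf space $X=M/\F$, and $\omega_m$ the volume of the unit ball in $\R^m$. Then $N(t)=\#\{i\mid\lambda_i<t\}$ satisfies
\begin{equation}\label{E:Weyl}
N(t)\sim\frac{\omega_m\vol(X)}{(2\pi)^m}\,t^{m/2}\qquad\text{as } t\to\infty.
\end{equation}
\end{mainthm}

For regular foliations this was obtained earlier by Richardson \cite{Ric10}, who needs no condition on the mean curvature. That condition can be dropped in the singular case as well.

\begin{mainthm}\label{MT:general}
Let $\F$ be any singular Riemannian foliation with closed leaves on a compact Riemannian manifold $M$. Define the basic spectrum as the spectrum of the form $\int_M|\nabla f|^2$ on the basic functions in $H^1(M)$. Then \eqref{E:Weyl} holds.
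\end{mainthm}

We turn to the proofs. As in \cite{BH79,LMR25}, we write the basic heat trace as an integral, pass to the limit by dominated convergence, and apply Karamata's theorem. The difficulty lies in the domination, because the leaves become arbitrarily curved as they approach a singular leaf. The same interchange of limit and integral is the criterion of Ambrosio--Honda--Tewodrose \cite{AHT18} for Weyl's Law on $\mathrm{RCD}^*$ spaces. Here it is justified by the following estimate.

\begin{mainthm}\label{MT:estimate}
For every compact connected Riemannian manifold $M$ there is a constant $C=C(M)$ with the following property. If $L$ is a principal leaf of a closed singular Riemannian foliation of $M$ with leaf space $X$, then for all $p\in M$ and $s>0$,
\[
\int_L e^{-d(p,q)^2/s}\,dq\leq\frac{C}{\vol(X)}\,s^{\dim L/2}.
\]
\end{mainthm}

In \cite[Section 3]{LMR25} such a bound is proved for all leaves through $p$, with a constant depending on the foliation. That proof is an induction on $\dim M$ over a larger class of foliations with disconnected leaves. It rests on the Slice Theorem \cite{MR19} and on estimates for the projections between nearby leaves. Lytchak \cite{Lyt23} has sharper estimates for these projections, but his constants involve the injectivity radius of $X$, which degenerates near the singular leaves.

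Only principal leaves matter for Theorem \ref{MT:Weyl}, and for these we never look at the singular set. We use two observations about the shortest geodesics leaving $L$.
\begin{itemize}
\item Those starting at any one point of $L$ reach every leaf. So their initial vectors fill a definite volume in the normal space.
\item A geodesic that minimizes the distance from $L$ bounds the shape operator of $L$ from one side. So, near its starting point, the normal exponential map cannot compress volume by more than a fixed factor.
\end{itemize}
Thickening $L$ along these geodesics then compares the integral over $L$ with a Gaussian integral over $M$.

The techniques behind both observations are classical. The first is a volume comparison in the manner of Bishop. The second uses the Jacobian formula for tubes (cf.\ \cite{HK78}), and is close to Federer's Lipschitz bound for nearest-point projections \cite[Theorem 4.8]{Fed59}. Our way of writing it, with Hessians of the squared distance, is modeled on Cordero-Erausquin--McCann--Schmuckenschl\"ager \cite{CMS01}. On the analytic side we use only the heat kernel of $M$. The operator induced on the leaf space and H\"ormander's estimate for its spectral function, both used in \cite{LMR25}, are not needed.

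Section \ref{S:prelim} lists the standard facts we assume. Theorem \ref{MT:estimate} is proved in Section \ref{S:estimate}, and Theorem \ref{MT:Weyl} in Section \ref{S:Weyl}. Section \ref{S:note}, which is not needed for Theorem \ref{MT:Weyl}, proves Theorem \ref{MT:general}.

\section{Preliminaries}\label{S:prelim}

Throughout, $M$ is a compact Riemannian $n$-manifold without boundary, $d$ is its distance, and $\Delta=-\operatorname{div}\nabla$. As in \cite{LMR25} we take $M$ connected; otherwise one treats each component separately.

\subsection{Singular Riemannian foliations}

A singular Riemannian foliation $\F$ is a partition of $M$ into connected immersed submanifolds, the \emph{leaves}, subject to two conditions \cite{Mol88}. The tangent spaces of the leaves are spanned by a family of smooth vector fields, and a geodesic orthogonal to one leaf stays orthogonal to the leaves. We assume the leaves are closed. We write $L_p$ for the leaf through $p$, and $\sigma\colon M\to X$ for the projection to the leaf space. We use two standard facts (see \cite{Mol88,LR18}).

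\begin{itemize}
\item[(F1)] The leaves are compact embedded submanifolds, and they are equidistant: $d(q,L')=d(L,L')$ for all leaves $L,L'$ and all $q\in L$.
\item[(F2)] There is an open set $M_0\subset M$ of full measure, which is a union of leaves, such that $X_0=\sigma(M_0)$ is a smooth Riemannian $m$-manifold and $\sigma\colon M_0\to X_0$ is a smooth Riemannian submersion.
\end{itemize}

The leaves in $M_0$ are called \emph{principal}, and $\vol(X)$ means the volume of $X_0$. We assume $m\geq1$, since otherwise $M$ is a single leaf and the spectrum is $\{0\}$. The submersion in (F2) is proper, so $h(x)=\vol(\sigma^{-1}(x))$ is a smooth positive function on $X_0$. By Fubini's theorem,
\begin{equation}\label{E:Fubini}
\int_{M_0}\frac{dp}{\vol(L_p)}=\vol(X),
\end{equation}
and the \emph{averaging operator}
\[
\Av f(p)=\frac1{\vol(L_p)}\int_{L_p}f(q)\,dq\qquad(p\in M_0)
\]
is the orthogonal projection of $L^2(M)$ onto the subspace $L^2(M)^b$ of basic functions.

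The mean curvature is \emph{basic} if the mean curvature vectors of the principal leaves project to a vector field on $X_0$. This hypothesis enters only through the following fact, on which the definition of the basic spectrum in Theorem \ref{MT:Weyl} rests \cite[Lemma 3.2 and Theorem 3.3]{LR18}.

\begin{itemize}
\item[(F3)] If the mean curvature is basic and $f\in C^\infty(M)$, then $\Av f$ extends smoothly to $M$, and $\Delta\Av f=\Av\Delta f$.
\end{itemize}

\subsection{The heat kernel}

Let $\{\psi_j\}$ be an orthonormal basis of $L^2(M)$ with $\Delta\psi_j=\mu_j\psi_j$. For each $s>0$, the series for the heat kernel
\begin{equation}\label{E:kernel}
K_s(p,q)=\sum_j e^{-s\mu_j}\psi_j(p)\psi_j(q)
\end{equation}
converges uniformly on $M\times M$. There are constants $C_1,c>0$ and a continuous function $u$ on $M\times M$ with $u(p,p)=1$ such that, uniformly for $p,q\in M$ and $0<s\leq1$,
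\begin{gather}
0<(4\pi s)^{n/2}K_s(p,q)\leq C_1e^{-c\,d(p,q)^2/s},\label{E:Gauss}\\
(4\pi s)^{n/2}K_s(p,q)=u(p,q)\,e^{-d(p,q)^2/4s}+O(s).\label{E:MP}
\end{gather}
See \cite[Chapter VI]{Cha84} and \cite[Theorem 2.30]{BGV92}.

\subsection{The Tauberian theorem}

We use Karamata's theorem in the following form.

\begin{theorem}[{\cite[Section XIII.5, Theorem 2]{Fel71}}]\label{T:Karamata}
Let $\lambda_i\geq0$ and $V>0$. If $(4\pi s)^{m/2}\sum_ie^{-s\lambda_i}\to V$ as $s\to0$, then, as $t\to\infty$,
\[
\#\{i\mid\lambda_i<t\}\sim\frac{V\,t^{m/2}}{(4\pi)^{m/2}\,\Gamma(\frac m2+1)}=\frac{\omega_mV}{(2\pi)^m}\,t^{m/2}.
\]
\end{theorem}

\section{Geometric Estimate}\label{S:estimate}

Put $R=\diam M$ and
\[
\Lambda=\max\{\|(d\exp_q)_v\|\mid q\in M,\ v\in T_qM,\ |v|\leq R\}\geq1.
\]
Fix a principal leaf $L$. Its normal bundle $\nu L$ has rank $m$, and we give it the measure $dv\,dq$, where $dv$ is Lebesgue measure on $\nu_qL$. The initial vectors of the shortest geodesics leaving $L$ form the compact set
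\[
S=\{v\in\nu L\mid d(\exp v,L)=|v|\},\qquad S_q=S\cap\nu_qL.
\]
If $v\in S$, then $|v|\leq R$, and $tv\in S$ for $0\leq t\leq1$.

\subsection{Shortest geodesics from a leaf}

The first lemma is the only place where equidistance is used.

\begin{lemma}\label{L:volume}
For every $q\in L$ we have $\vol(X)\leq\Lambda^m\vol(S_q)$. In particular, $\vol(X)$ is finite.
\end{lemma}

\begin{proof}
Given a leaf $L'$, let $z$ be a point of $L'$ nearest to $q$. By (F1), $d(q,z)=d(L,L')\leq d(L,z)$. So a shortest geodesic from $q$ to $z$ is also a shortest geodesic from $L$ to $z$, and its initial vector lies in $S_q$. Thus $\exp_q(S_q)$ meets every leaf.

Let $U\subset\nu_qL$ be the open set of vectors that $\exp_q$ maps into $M_0$. Then $\sigma\circ\exp_q\colon U\to X_0$ is a smooth map of $m$-manifolds, and it maps $U\cap S_q$ onto $X_0$. By (F2), its differential has norm at most $\Lambda$ on $U\cap S_q$. The area formula gives the claim.
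\end{proof}

The second lemma holds for any compact submanifold of positive codimension. Its Euclidean case shows the idea. If $2v\in S$, then the shape operator satisfies $A_{2v}\leq I$, so the Jacobian $\det(I-A_v)$ is at least $2^{-\dim L}$.

\begin{lemma}\label{L:Jacobian}
There is $\delta>0$, depending only on $M$, such that on the set
\[
\{v\in\nu L\mid 2v\in S,\ |v|\leq\delta\}
\]
the map $\exp\colon\nu L\to M$ is injective and has Jacobian at least $4^{-n}$.
\end{lemma}

\begin{proof}
Suppose $2v,2w\in S$ and $\exp v=\exp w=z$. Then $|v|=|w|=d(z,L)$. Follow the geodesic of $w$ from $L$ to $z$, and continue along the geodesic of $v$ to $\exp(2v)$. This path has length $2|v|=d(\exp(2v),L)$, so it has no corner. Hence $v=w$.

For the Jacobian, let $E_z=\frac12d(\cdot,z)^2$. If $v\in T_qM$ is shorter than the injectivity radius and $z=\exp_qv$, then $E_z$ is smooth near $q$ and
\begin{equation}\label{E:gradient}
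v=\exp_q^{-1}(z)=-\nabla E_z(q).
\end{equation}
Let $H_v\colon T_qM\to T_qM$ be the Hessian of $E_z$ at $q$. It depends continuously on $v\in TM$, and $H_0=I$. By compactness of $M$, we can choose $\delta>0$, less than half the injectivity radius, such that
\begin{equation}\label{E:delta}
H_v-\tfrac12H_{2v}\geq\tfrac14I\quad\text{and}\quad|\det(d\exp_q)_v|\geq\tfrac12\qquad\text{whenever }|v|\leq\delta.
\end{equation}

Now let $v\in\nu_qL$ with $|v|\leq\delta$, and let $A_v$ be the shape operator of $L$. Take a curve $v(t)\in\nu_{q(t)}L$ with $v(0)=v$, and put $z(t)=\exp v(t)$. Its velocity at $t=0$ is described by $a=\dot q\in T_qL$ and by the normal part $b\in\nu_qL$ of the covariant derivative $Dv/dt$. In the coordinates $(a,b)$, the measure $dv\,dq$ is the Euclidean one. Computing $Dv/dt$ from the Weingarten equation and from \eqref{E:gradient}, we get
\[
-A_va+b=-H_va+(d\exp_q)_v^{-1}\dot z,
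\]
that is,
\[
\dot z=(d\exp_q)_v\,(H_va-A_va+b).
\]
The map $(a,b)\mapsto H_va-A_va+b$ is block triangular on $T_qL\oplus\nu_qL$. So the Jacobian at $v$ equals $|\det(d\exp_q)_v|\cdot|\det Q_v|$, where $Q_v$ is the quadratic form on $T_qL$ given by
\[
Q_v(a)=\langle H_va,a\rangle-\langle A_va,a\rangle.
\]

By \eqref{E:gradient}, $Q_v$ is the Hessian at $q$ of the restriction of $E_{\exp v}$ to $L$, and likewise for $Q_{2v}$. If $2v\in S$, then $q$ minimizes $E_{\exp(2v)}$ on $L$, so $Q_{2v}\geq0$. Since $A_{2v}=2A_v$, the shape operator cancels in $Q_v-\frac12Q_{2v}$, and \eqref{E:delta} gives
\[
Q_v(a)\geq Q_v(a)-\tfrac12Q_{2v}(a)=\langle(H_v-\tfrac12H_{2v})a,a\rangle\geq\tfrac14|a|^2.
\]
Hence the Jacobian is at least $\frac12\,4^{-\dim L}\geq4^{-n}$.
\end{proof}

\subsection{Proof of Theorem \ref{MT:estimate}}

\begin{proof}
Write $s=r^2$, and assume first that $r\leq r_0:=\min(\frac12,\delta/R)$. Then Lemma \ref{L:Jacobian} applies on the set $rS$. For $v\in rS_q$, the triangle inequality gives $\frac12d(p,\exp v)^2\leq d(p,q)^2+r^2R^2$. Changing variables by $z=\exp v$, and then using Lemma \ref{L:volume}, we obtain
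\begin{align*}
\int_Me^{-d(p,z)^2/2r^2}\,dz
&\geq4^{-n}e^{-R^2}\int_L\vol(rS_q)\,e^{-d(p,q)^2/r^2}\,dq\\
&\geq4^{-n}e^{-R^2}\Lambda^{-n}\vol(X)\,r^m\int_Le^{-d(p,q)^2/r^2}\,dq.
\end{align*}
In normal coordinates at $p$, the left-hand side is at most
\[
\Lambda^n\int_{T_pM}e^{-|w|^2/2r^2}\,dw=\Lambda^n(2\pi)^{n/2}r^n.
\]
Since $\dim L=n-m$, this proves the theorem for $r\leq r_0$. For $r>r_0$ we have $e^{-d(p,q)^2/r^2}\leq1\leq e^{R^2/r_0^2}e^{-d(p,q)^2/r_0^2}$, so the claim follows from the case $r=r_0$ after enlarging $C$.
\end{proof}

\section{Weyl's Law}\label{S:Weyl}

We compute the leading term of the trace of $e^{-s\Delta}\Av$, namely
\[
\Theta(s)=\sum_je^{-s\mu_j}\|\Av\psi_j\|_{L^2}^2.
\]

\subsection{The trace of the averaged heat operator}

For $p\in M_0$, put
\[
F_s(p)=(4\pi s)^{m/2}\int_{L_p}K_s(p,q)\,dq.
\]

\begin{lemma}\label{L:pointwise}
For each $p\in M_0$, we have $F_s(p)\to1$ as $s\to0$.
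\end{lemma}

\begin{proof}
Let $k=n-m$. Parametrize a neighborhood of $p$ in $L_p$ by a map $\varphi$ on an open ball $B\subset\R^k$ around $0$, with $\varphi(0)=p$ and $d\varphi_0$ isometric. As $\xi\to0$, both $d(p,\varphi(\xi))/|\xi|$ and the volume density $\rho(\xi)$ tend to $1$. Shrink $B$ so that both stay between $\frac12$ and $2$.

The rest of $L_p$ lies at positive distance from $p$, so by \eqref{E:Gauss} its contribution to $F_s(p)$ tends to $0$. With $\xi=\sqrt s\,\eta$, the contribution of $\varphi(B)$ is
\[
(4\pi)^{-k/2}\int_{B/\sqrt s}(4\pi s)^{n/2}K_s\bigl(p,\varphi(\sqrt s\,\eta)\bigr)\,\rho(\sqrt s\,\eta)\,d\eta.
\]
The integrand tends to $e^{-|\eta|^2/4}$ by \eqref{E:MP}, and is at most $2C_1e^{-c|\eta|^2/4}$ by \eqref{E:Gauss}. So the limit is $(4\pi)^{-k/2}\int_{\R^k}e^{-|\eta|^2/4}\,d\eta=1$.
\end{proof}

\begin{proposition}\label{P:trace}
For every closed singular Riemannian foliation of $M$, we have $(4\pi s)^{m/2}\Theta(s)\to\vol(X)$ as $s\to0$.
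\end{proposition}

\begin{proof}
Average \eqref{E:kernel} over $q\in L_p$ and integrate over $p\in M_0$. Uniform convergence allows us to do this term by term, and $\langle\psi_j,\Av\psi_j\rangle=\|\Av\psi_j\|^2_{L^2}$. Hence
\[
(4\pi s)^{m/2}\Theta(s)=\int_{M_0}F_s(p)\,\frac{dp}{\vol(L_p)}.
\]
By \eqref{E:Gauss} and Theorem \ref{MT:estimate}, for all $p\in M_0$ and $0<s\leq1$,
\[
0<F_s(p)\leq C_1(4\pi s)^{-(n-m)/2}\,\frac{C}{\vol(X)}\Bigl(\frac sc\Bigr)^{(n-m)/2},
\]
and the right-hand side depends on neither $p$ nor $s$. The measure $dp/\vol(L_p)$ has finite mass $\vol(X)$, by \eqref{E:Fubini} and Lemma \ref{L:volume}. The claim follows from Lemma \ref{L:pointwise} and dominated convergence.
\end{proof}

\subsection{Proof of Weyl's Law}

\begin{proof}[Proof of Theorem \ref{MT:Weyl}]
By (F3), the orthogonal projection $\Av$ preserves each eigenspace of $\Delta$. So we may choose the basis $\{\psi_j\}$ such that each $\Av\psi_j$ is either $\psi_j$ or $0$. The $\psi_j$ of the first kind form an orthonormal basis of $L^2(M)^b$, and their eigenvalues are the $\lambda_i$. Thus $\Theta(s)=\sum_ie^{-s\lambda_i}$, and \eqref{E:Weyl} follows from Proposition \ref{P:trace} and Theorem \ref{T:Karamata}.
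\end{proof}

\section{A note on the mean curvature hypothesis}\label{S:note}

We now drop the assumption of basic mean curvature. The space $H^1(M)\cap L^2(M)^b$ is closed in $H^1(M)$. It is dense in $L^2(M)^b$, because it contains $f\circ\sigma$ for every $f\in C_c^\infty(X_0)$. By Rellich's theorem, the form $\int_M|\nabla f|^2$ on this space has discrete spectrum $\lambda_0\leq\lambda_1\leq\cdots$, with eigenfunctions $\phi_i$ forming an orthonormal basis of $L^2(M)^b$. When the mean curvature is basic, the basic $\psi_j$ above are such a basis, so the two definitions of the basic spectrum agree.

\begin{proof}[Proof of Theorem \ref{MT:general}]
Let $Z(s)=\sum_ie^{-s\lambda_i}$. By Theorem \ref{T:Karamata}, it suffices to show that $(4\pi s)^{m/2}Z(s)\to\vol(X)$.

The upper bound is the classical convexity argument of Peierls and Berezin. Put $a_{ij}=\langle\phi_i,\psi_j\rangle^2$. Then
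\[
\sum_ja_{ij}=1,\qquad\sum_ja_{ij}\mu_j=\lambda_i,\qquad\sum_ia_{ij}=\|\Av\psi_j\|^2_{L^2}.
\]
Jensen's inequality gives $e^{-s\lambda_i}\leq\sum_ja_{ij}e^{-s\mu_j}$. Summing over $i$, we get $Z(s)\leq\Theta(s)$. By Proposition \ref{P:trace}, $\limsup_{s\to0}(4\pi s)^{m/2}Z(s)\leq\vol(X)$.

For the lower bound, let $\Omega$ be a smooth relatively compact domain in $X_0$. For $w\in C_c^\infty(\Omega)$, the basic function $f=(w/\sqrt h)\circ\sigma$ satisfies
\[
\int_Mf^2=\int_\Omega w^2,\qquad\int_M|\nabla f|^2=\int_\Omega\bigl(|\nabla w|^2+Ww^2\bigr),
\]
where $W=-\Delta_{X_0}(\sqrt h)/\sqrt h$ is bounded on $\Omega$. By the min-max principle, $\lambda_i$ exceeds the corresponding Dirichlet eigenvalue of $\Omega$ by at most $\sup_\Omega|W|$. By the classical Weyl Law \cite[Section I.3]{Cha84}, the Dirichlet counting function of $\Omega$ is asymptotic to $\omega_m(2\pi)^{-m}\vol(\Omega)\,t^{m/2}$. Letting $\Omega$ exhaust $X_0$, we find
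\[
\liminf_{t\to\infty}t^{-m/2}N(t)\geq\omega_m(2\pi)^{-m}\vol(X).
\]
Since $Z(s)=\int_0^\infty e^{-\tau}N(\tau/s)\,d\tau$, Fatou's lemma yields
\[
\liminf_{s\to0}(4\pi s)^{m/2}Z(s)\geq(4\pi)^{m/2}\,\frac{\omega_m\vol(X)}{(2\pi)^m}\,\Gamma\Bigl(\frac m2+1\Bigr)=\vol(X).\qedhere
\]
\end{proof}

\begin{remark}
The proofs of Theorems \ref{MT:general} and \ref{MT:estimate} use only (F1) and (F2). They need neither connected leaves nor vector fields spanning the leaves. They therefore apply to every manifold submetry of $M$ that has a principal part as in (F2). The absence of a slice theorem, named in \cite[Section 6]{LMR25} as the main obstacle to treating manifold submetries, plays no role here.
\end{remark}

\end{document}
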